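\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\din}{\delta^{in}}
\newcommand{\dout}{\delta^{out}_{\max}}
\newcommand{\Dmin}{\Delta_{\min}}
\newcommand{\Davg}{\overline{\Delta}_{\min}}

\title{Multisection in the Stochastic Block Model\\ without a Dual Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Bandeira, Koiliaris and Kolla studied the Stochastic Block Model with $k$ clusters of size $m$ and edge probabilities $p=\alpha\log(m)/m$ and $q=\beta\log(m)/m$. They proved that a semidefinite program recovers the clusters exactly when $k=o(\log n)$ and $\sqrt\alpha-\sqrt\beta>1$, which is the optimal threshold, and they gave a weaker guarantee for $k=\Theta(\log n)$. We give a short proof of both results, and of the general degree condition behind them, under slightly weaker hypotheses. In place of a dual certificate we use one matrix identity, which compares any feasible solution with the planted one and gives optimality and uniqueness together. The rest is two Chernoff bounds and a standard bound on the norm of a random matrix.
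\end{abstract}

\section{Introduction}

When can the communities of a large graph be found efficiently? Balanced partitioning is hard in the worst case, so this question is usually asked about random graphs with a planted solution. The standard example is the Stochastic Block Model (SBM).

In the model $\mathcal G_{p,q,k}$ there are $n=km$ vertices, divided into $k\ge2$ hidden clusters of size $m$. Each pair of distinct vertices becomes an edge independently, with probability $p$ inside a cluster and with probability $q<p$ otherwise. \emph{Exact recovery} asks for the clusters with no vertex misplaced. For slowly growing $k$ the critical scale is $p=\alpha\log(m)/m$ and $q=\beta\log(m)/m$, and the task is impossible when $\sqrt\alpha-\sqrt\beta<1$ \cite{ABH16,ABKK15}.

Agarwal, Bandeira, Koiliaris and Kolla \cite{ABKK15} showed that the semidefinite program (SDP) \eqref{eq:sdp} below succeeds on the other side of this threshold. The purpose of this paper is to give a simpler proof of their theorem. We say that the SDP \emph{recovers the clusters} if the matrix of the hidden partition is its unique optimal solution.

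\begin{theorem}\label{thm:threshold}
There is a universal constant $c$ with the following property. Fix $\alpha>\beta>0$, and let $G\sim\mathcal G_{p,q,k}$ with $p=\alpha\log(m)/m$ and $q=\beta\log(m)/m$. The SDP \eqref{eq:sdp} recovers the clusters with probability $1-n^{-\Omega(1)}$ in each of these cases:
\begin{itemize}
\item $k=o(\log n)$ and $\sqrt\alpha-\sqrt\beta>1$;
\item $k=(\gamma+o(1))\log n$ for a fixed $\gamma$, and
\begin{equation}\label{eq:threshold}
(\sqrt\alpha-\sqrt\beta)^2>1+c\sqrt{\beta\gamma}\,\log\sqrt{\alpha/\beta}.
\end{equation}
\end{itemize}
\end{theorem}

As in \cite{ABKK15}, this follows from a condition on degrees that applies for all values of the parameters. The \emph{margin} $\Delta(i)$ of a vertex $i$ is its number of neighbors in its own cluster, minus its largest number of neighbors in any other single cluster.

\begin{theorem}\label{thm:main}
There is a universal constant $\hat c$ with the following property. Let $0\le q<p\le1$, $k\ge2$ and $G\sim\mathcal G_{p,q,k}$. With probability at least $1-2/n$, the condition
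\begin{equation}\label{eq:condition}
\min_i\Delta(i)\ \ge\ \hat c\left(\sqrt{pm+qn}+\sqrt{\log n}+\log k\right)
\end{equation}
implies that the SDP \eqref{eq:sdp} recovers the clusters.
\end{theorem}

These statements contain the original ones. In \cite{ABKK15}, condition \eqref{eq:threshold} has $1+\log\sqrt{\alpha/\beta}$ in place of $\log\sqrt{\alpha/\beta}$, and the right side of \eqref{eq:condition} has an extra term $q\sqrt{m\log n}$.

The original proof passes to the dual program and designs a multiplier for every linear constraint. The multipliers of the constraints $Y_{ij}\ge0$ must be nonnegative, and the slack matrix must vanish on the cluster indicators and be positive semidefinite. Meeting these requirements calls for correction terms built from the edge counts between all pairs of clusters. Uniqueness is then proved separately, by complementary slackness.

We work with the feasible solutions directly. Let $Y^*$ be the planted solution and let $\Pi=Y^*/m$. For every feasible $Y$, the matrix
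\[
H=Y+Y^*-Y\Pi-\Pi Y
\]
turns out to be a sum of two positive semidefinite matrices with the same trace. Pairing $H$ with the adjacency matrix, after subtracting the margins from its diagonal, gives an inequality valid for every graph (Theorem~\ref{thm:det}). There is no dual program, no correction term and no separate uniqueness argument. The only outside result we use is a general bound on the norm of a random matrix \cite{BvH16}; the earlier proofs also need a bound of this kind.

The known robustness against a monotone adversary carries over, as we note at the end.

\subsection{Related Previous and Recent Work}

For two clusters the threshold was found by Abbe, Bandeira and Hall \cite{ABH16} and by Mossel, Neeman and Sly \cite{MNS15}. Hajek, Wu and Xu \cite{HWX16a} and Bandeira \cite{Ban18} showed that an SDP attains it. The certificate in that case is simple, because the constraints $Y_{ij}\ge0$ are not needed. The survey of Li, Chen and Xu \cite{LCX21} presents it and points out that it no longer works with more clusters.

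The program \eqref{eq:sdp} was studied by Amini and Levina \cite{AL18}. In parallel with \cite{ABKK15}, Hajek, Wu and Xu \cite{HWX16b} showed that it attains the threshold for fixed $k$. Perry and Wein \cite{PW15} treated a fixed number of clusters of unequal sizes. All of these proofs construct dual certificates.

The SDP stops being optimal when $k\ge C\log n$ for a large constant $C$ \cite{HWX16c}. Recently Guo, Fang and Lu \cite{GFL26} determined its exact tightness boundary for $k\sim\gamma\log m$ with $\gamma>0$, apart from critical cases. They start from the certificate of \cite{ABKK15}, write its slack matrix in a compact form, and add a resolvent analysis. Their boundary is sharper than \eqref{eq:threshold}, and we do not reprove it.

Direct comparisons of a feasible solution with $Y^*$ appear in the work of Chen and Xu \cite{CX16} and Fei and Chen \cite{FC19}. They allow $k$ to grow, but give the threshold only up to a constant factor. From this line of work we borrow the splitting of $Y$ along the range of $\Pi$ and its complement, and the use of the trace of $(I-\Pi)Y(I-\Pi)$ as a measure of error, which also appears in \cite{GFL26}. Putting the margins on the diagonal comes from the two-cluster certificates, and the margins are also the main part of the diagonal multipliers in \cite{ABKK15}. The step we have not found elsewhere is to add the second positive semidefinite matrix $\Pi(mI-Y)\Pi$, and the inequality of Theorem~\ref{thm:det} that results.

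\subsection{Preliminaries}

\noindent\textbf{Notation.} We write $I$ for the identity, $J$ for the all-ones matrix and $\one$ for the all-ones vector. Also $X\bullet Z=\Tr(X^TZ)$, and $\|X\|$ is the spectral norm. Logarithms are natural.

Let $A$ be the adjacency matrix of $G$. The clusters are $P_1,\dots,P_k$, and $P(i)$ is the one containing $i$. Following \cite{ABKK15}, put
\[
\delta_{i\to P_t}=\sum_{j\in P_t}A_{ij},\qquad
\din(i)=\delta_{i\to P(i)},\qquad
\dout(i)=\max_{P_t\ne P(i)}\delta_{i\to P_t},
\]
so that $\Delta(i)=\din(i)-\dout(i)$. We use both the smallest margin and the smallest average margin of a cluster:
\[
\Dmin=\min_i\Delta(i),\qquad \Davg=\min_t\frac1m\sum_{i\in P_t}\Delta(i).
\]
Let $Y^*_{ij}=1$ if $P(i)=P(j)$, and $Y^*_{ij}=0$ otherwise. Then $\Pi=Y^*/m$ is the orthogonal projection onto the vectors that are constant on each cluster. The \emph{noise matrix} is
\[
W=A-qJ-(p-q)Y^*.
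\]

\medskip
\noindent\textbf{Paper Organization.} Section~\ref{sec:sdp} states the SDP and the deterministic inequality. Section~\ref{sec:proof} proves that inequality and deduces Theorem~\ref{thm:main}. Section~\ref{sec:adversary} treats the monotone adversary. The Appendix contains the tail estimates and the deduction of Theorem~\ref{thm:threshold}.

\section{SDP relaxation and main results}\label{sec:sdp}

The maximum likelihood estimator picks the balanced partition with the most edges inside its parts. The relaxation used in \cite{ABKK15} is the following program over symmetric matrices:
\begin{equation}\label{eq:sdp}
\begin{array}{rl}
\max & A\bullet Y\\[2pt]
\text{s.t.} & Y\one=m\one,\\
& Y_{ii}=1\quad(\forall\, i),\\
& Y_{ij}\ge0\quad(\forall\, i,j),\\
& Y\succeq0.
\end{array}
\end{equation}
The matrix $Y^*$ is feasible. We measure the distance from a feasible $Y$ to $Y^*$ by
\[
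L=n-\Tr(\Pi Y)=\frac1m\sum_{i,j:\ P(i)=P(j)}(1-Y_{ij}).
\]
Since $Y\succeq0$ has unit diagonal, its entries are at most $1$, so $L\ge0$. If $L=0$, then $Y$ equals $1$ inside the clusters, and the row sums force all other entries to be $0$. Thus $L>0$ unless $Y=Y^*$.

\begin{theorem}\label{thm:det}
For every graph $G$ on the $n$ vertices and every feasible $Y$,
\[
A\bullet(Y^*-Y)\ \ge\ L\left(\Dmin+\Davg-(p-q)m-2\|W\|\right).
\]
In particular, the SDP recovers the clusters whenever the expression in parentheses is positive.
\end{theorem}

\subsection{Optimality of Theorem~\ref{thm:main}}

Here is an informal account of why this inequality reaches the threshold. At the critical scale with $k=o(\log n)$, a typical margin is about $(p-q)m=(\alpha-\beta)\log m$, while $\|W\|=o(\log m)$. Near the threshold a few vertices have margins far below the typical value, but they hardly affect the average over a cluster. So $\Davg$ cancels $(p-q)m$ up to lower order terms, and $\Dmin$ only has to exceed a quantity of size $o(\log m)$. This is barely more than asking that every vertex have more neighbors in its own cluster than in any other, which is the requirement that determines the information-theoretic threshold.

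\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Define
\[
H_1=(I-\Pi)Y(I-\Pi),\qquad H_2=\Pi(mI-Y)\Pi.
\]
Clearly $H_1\succeq0$. Also $H_2\succeq0$, because $Y$ is symmetric and nonnegative with row sums $m$, so that its eigenvalues are at most $m$. Both matrices have trace $n-\Tr(\Pi Y)=L$. When we add them the terms $\Pi Y\Pi$ cancel:
\begin{equation}\label{eq:H}
H:=H_1+H_2=Y+Y^*-Y\Pi-\Pi Y.
\end{equation}

Let $D$ be the diagonal matrix with $D_{ii}=\Delta(i)$, and let $B=A-D$. Row $i$ of $B$ sums to $\dout(i)$ over the cluster $P(i)$, and to $\delta_{i\to P_t}\le\dout(i)$ over any other cluster $P_t$. In other words, $(B\Pi)_{ij}\le(B\Pi)_{ii}$ for all $i,j$. Since $Y$ is nonnegative with row sums $m$,
\[
B\bullet(\Pi Y)=B\bullet(Y\Pi)=(B\Pi)\bullet Y\ \le\ m\Tr(B\Pi)=B\bullet Y^*.
\]
By \eqref{eq:H}, this gives $B\bullet H\ge B\bullet(Y-Y^*)$. The right side equals $A\bullet(Y-Y^*)$, because $Y-Y^*$ has zero diagonal. Therefore
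\begin{equation}\label{eq:key}
A\bullet(Y^*-Y)\ \ge\ D\bullet H-A\bullet H.
\end{equation}

It remains to bound the two terms. The diagonals of $H_1$ and $H_2$ are nonnegative and each sums to $L$. The diagonal of $H_2$ is constant on each cluster. Hence
\[
D\bullet H=D\bullet H_1+D\bullet H_2\ \ge\ L\Dmin+L\Davg.
\]
Next, $H\one=0$ by \eqref{eq:H}, so $J\bullet H=0$. Since $\Pi H=H_2$, we have $Y^*\bullet H=mL$. Since $H\succeq0$ has trace $2L$, we have $W\bullet H\le2L\|W\|$. Writing $A=qJ+(p-q)Y^*+W$, we obtain
\[
A\bullet H\ \le\ (p-q)mL+2L\|W\|.
\]
Substituting these two bounds into \eqref{eq:key} proves the theorem.
\end{proof}

Randomness enters through the following lemma, proved in Appendix~\ref{app:lemma}.

\begin{lemma}\label{lem:random}
There is a universal constant $C$ such that, for $G\sim\mathcal G_{p,q,k}$, each of the following holds with probability at least $1-1/n$:
\begin{enumerate}
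\item[(a)] $\|W\|\le4\sqrt{pm+qn}+C\sqrt{\log n}$;
\item[(b)] $\Davg\ge(p-q)m-\|W\|-5(\sqrt{qn}+\log k)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability at least $1-2/n$, both (a) and (b) hold. The expression in parentheses in Theorem~\ref{thm:det} is then at least
\[
\Dmin-3\|W\|-5(\sqrt{qn}+\log k)\ \ge\ \Dmin-17\sqrt{pm+qn}-3C\sqrt{\log n}-5\log k.
\]
This is positive under \eqref{eq:condition} with $\hat c=17+3C$.
\end{proof}

\section{Note about the Monotone Adversary}\label{sec:adversary}

A \emph{monotone adversary} \cite{FK01} may inspect $G$, add edges inside clusters, and delete edges between clusters. As observed in \cite{ABKK15}, such changes cannot hurt the SDP. We recall the standard argument.

Let $A'$ be the new adjacency matrix and let $Y$ be feasible. Both $A'-A$ and $Y^*-Y$ are nonnegative inside the clusters and nonpositive between them. Hence $A'\bullet(Y^*-Y)\ge A\bullet(Y^*-Y)$. If $Y^*$ is the unique optimum for $A$, it is therefore the unique optimum for $A'$. So Theorems~\ref{thm:threshold} and~\ref{thm:main} remain true when the SDP is given the modified graph, with the margins still measured in $G$.

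\appendix
\section{Appendix}

Both Chernoff bounds below start from the inequality
\begin{equation}\label{eq:mgf}
\E e^{\lambda X}=\bigl(1+r(e^\lambda-1)\bigr)^N\le\exp\bigl(Nr(e^\lambda-1)\bigr)
\qquad\text{for } X\sim\Bin(N,r),\ \lambda\in\mathbb R.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:random}}\label{app:lemma}

Part (a) uses the following published bound.

\begin{fact}[{\cite[Corollary 3.12 and Remark 3.13]{BvH16}}]
There is a universal constant $c_0$ with the following property. Let $X$ be a symmetric $n\times n$ random matrix whose entries on and above the diagonal are independent, centered and at most $1$ in absolute value. If $\sum_j\E X_{ij}^2\le\sigma^2$ for every $i$, then
\[
\Prob\bigl(\|X\|\ge4\sigma+u\bigr)\le n\,e^{-u^2/c_0}\qquad\text{for all } u>0.
\]
\end{fact}

Apply it to $X=A-\E A$, with $\sigma^2=pm+qn$ and $u=\sqrt{2c_0\log n}$. The failure probability is at most $1/n$. Since $W=X-pI$ and $p\le1\le2\sqrt{\log n}$, part (a) holds with $C=\sqrt{2c_0}+2$.

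For part (b), fix a cluster $P_t$ with indicator vector $v$. Its inner degrees always satisfy
\begin{equation}\label{eq:inner}
\sum_{i\in P_t}\din(i)=v^TAv=pm^2+v^TWv\ \ge\ pm^2-m\|W\|.
\end{equation}
For the outer degrees, put $\theta=1/(1+\sqrt{qm})$. Then $0<\theta\le1$, so $e^\theta-1-\theta\le\theta^2$, and also $qm\theta^2\le1$. Bounding a maximum by a sum and using \eqref{eq:mgf}, we get for each $i\in P_t$
\[
\E e^{\theta(\dout(i)-qm)}\ \le\ \sum_{s\ne t}\E e^{\theta(\delta_{i\to P_s}-qm)}\ \le\ k\,e^{qm\theta^2}\ \le\ ke\ \le\ k^3 .
\]
The variables $\dout(i)$ with $i\in P_t$ depend on disjoint sets of vertex pairs, so they are independent. Let $\tau=5(\sqrt{qn}+\log k)$. Since $\sqrt k\ge\log k$, we have $\theta\tau\ge5\log k$, and Markov's inequality gives
\begin{equation}\label{eq:outer}
\Prob\Bigl(\sum_{i\in P_t}\dout(i)\ge m(qm+\tau)\Bigr)\ \le\ k^{3m}e^{-\theta\tau m}\ \le\ k^{-2m}.
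\end{equation}
The probability that the event in \eqref{eq:outer} occurs for some $t$ is at most $k^{1-2m}\le k^{-m}\le 1/(km)=1/n$. If it occurs for no $t$, then by \eqref{eq:inner} every cluster has average margin at least $pm-\|W\|-qm-\tau$. This is (b). \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}

Take $c=\hat c$. The first case of the theorem is the second with $\gamma=0$, so assume that $k=(\gamma+o(1))\log n$ with $\gamma\ge0$ and that \eqref{eq:threshold} holds. Then $\log n=(1+o(1))\log m$, and the right side of \eqref{eq:condition} is
\[
T=\hat c\left(\sqrt{(\alpha+k\beta)\log m}+\sqrt{\log n}+\log k\right)=\bigl(c\sqrt{\beta\gamma}+o(1)\bigr)\log m .
\]
Fix a vertex $i$ and a cluster $P_t\ne P(i)$. The degrees $\din(i)\sim\Bin(m-1,p)$ and $\delta_{i\to P_t}\sim\Bin(m,q)$ are independent. Let $\lambda=\log\sqrt{\alpha/\beta}>0$, so that
\[
\alpha(e^{-\lambda}-1)+\beta(e^{\lambda}-1)=-(\sqrt\alpha-\sqrt\beta)^2 .
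\]
By Markov's inequality and \eqref{eq:mgf},
\begin{align*}
\Prob\bigl(\din(i)-\delta_{i\to P_t}\le T\bigr)
&\le\exp\bigl(\lambda T+(m-1)p(e^{-\lambda}-1)+mq(e^{\lambda}-1)\bigr)\\
&\le e^{\lambda T+1}\,m^{-(\sqrt\alpha-\sqrt\beta)^2}.
\end{align*}
There are at most $nk=m^{1+o(1)}$ pairs $(i,t)$. Hence
\[
\Prob(\Dmin\le T)\ \le\ m^{\,1+c\lambda\sqrt{\beta\gamma}-(\sqrt\alpha-\sqrt\beta)^2+o(1)},
\]
which is $n^{-\Omega(1)}$ by \eqref{eq:threshold}. By Theorem~\ref{thm:main}, the SDP fails to recover the clusters with probability at most $2/n+n^{-\Omega(1)}=n^{-\Omega(1)}$. \qed

\end{document}
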